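\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{paralist}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Inc}{\mathrm{Inc}(\NN)}
\newcommand{\iin}{\mathrm{in}}

\begin{document}

\title{Doubly exponential numbers of initial ideals in determinantal ideal chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lindner, an $\Inc$-invariant ideal chain has a Gr\"obner basis that is finite up to symmetry and works for all $\Inc$-compatible term orders at once. We study what remains of this for arbitrary term orders. The statement survives for binomial ideals, but it fails in the strongest possible way for generic determinantal ideals. For a fixed, sufficiently large number $c$, the ideal of $5$-minors of a generic $c\times n$ matrix has $2^{2^{\Theta(n)}}$ initial ideals, and their generators reach degree $2^{2^{\Theta(n)}}$. The reason is that these initial ideals encode those of every ideal defined over $\ZZ$, with $n$ linear in the size of its equations. We also classify the determinantal chains with a finite universal Gr\"obner basis up to symmetry: for $r$-minors of matrices with $c\geq r$ rows, such a basis exists exactly if $r\leq 2$ or $r=c$.
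\end{abstract}

\maketitle

\section{Introduction}

An ideal in finitely many variables has only finitely many initial ideals \cite{MR}. It therefore has a finite universal Gr\"obner basis, that is, a finite subset which is a Gr\"obner basis for every term order. Hilbert's basis theorem, on which this rests, has a counterpart for ideals with symmetry in a growing number of variables \cite{Co,AH,HS}. This article asks whether the finiteness of universal Gr\"obner bases has one as well.

Fix a field $\KK$ and a number $c\in\NN=\{1,2,\dots\}$. Write $[n]:=\{1,\dots,n\}$ and
\[
R_n:=\KK[x_{i,j}\mid i\in[c],\ j\in[n]].
\]
The monoid $\Inc$ of strictly increasing maps $p\colon\NN\to\NN$ acts on $R:=\bigcup_nR_n$ by $p\cdot x_{i,j}=x_{i,p(j)}$. Let $\Inc_{m,n}$ consist of the maps with $p(m)\leq n$. Ideals $J_n\subseteq R_n$ form an \emph{$\Inc$-invariant chain} $J_\circ$ if $\Inc_{m,n}\cdot J_m\subseteq J_n$ whenever $m\leq n$. A term order on $R$ is \emph{$\Inc$-compatible} if the action preserves it.

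Lindner \cite{Li} proved that the compatible term orders produce only finitely many initial chains of $J_\circ$. It follows that there are a number $N$ and a finite set $\mathcal G\subseteq J_N$ such that
\begin{equation}\label{eq:universal}
\Inc_{N,n}\cdot\mathcal G\ \text{ is a Gr\"obner basis of }J_n\text{ for all }n\geq N
\end{equation}
with respect to every compatible order. Compatible orders are very special, however. We say that $J_\circ$ has a \emph{finite universal Gr\"obner basis up to symmetry} if $N$ and $\mathcal G$ can be chosen so that \eqref{eq:universal} holds for all term orders on each $R_n$. An example in \cite{Li} shows that an invariant ideal of $R$ can have infinitely many initial ideals, but the ones exhibited there differ only by permutations of the variables. So the example does not decide whether such a basis always exists.

Several important chains do have one. Among them are the ideals of maximal minors \cite{BZ,SZ,CDG}, the toric ideals of higher Lawrence configurations \cite{SS}, and Specht ideals \cite{MOY}. We will see that the answer is nevertheless negative, and that it is negative for a classical chain. Let
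\[
D_r(c,n)\subseteq R_n
\]
be the ideal generated by the $r$-minors of the matrix $(x_{i,j})$. For fixed $r$ and $c$, these ideals form a chain that is invariant under $\Inc$ and under permutations of the columns. They are prime and Cohen--Macaulay \cite{HE}, and for diagonal term orders the minors themselves form a Gr\"obner basis \cite{St}.

For an ideal $J$, let $\nu(J)$ be the number of its initial ideals, and let $\delta(J)$ be the largest degree of a minimal generator of any of them. Our main result is the following.

\begin{theorem}\label{thm:main}
There are absolute constants $c_0\in\NN$ and $\varepsilon>0$ such that for every field $\KK$, all $r\geq5$ and $c\geq r+c_0$, and all sufficiently large $n$,
\[
\nu(D_r(c,n))\geq 2^{2^{\varepsilon n}}\qquad\text{and}\qquad\delta(D_r(c,n))\geq 2^{2^{\varepsilon n}}.
\]
\end{theorem}

Up to the value of $\varepsilon$, no ideals generated in bounded degree in $cn$ variables can do worse (Remark \ref{rem:sharp}). If only compatible orders are admitted, both quantities are bounded independently of $n$ by Lindner's theorem.

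Doubly exponential degrees are known to occur for ideals designed for this purpose, beginning with those of Mayr and Meyer \cite{MM,BS}. In Theorem \ref{thm:main} the ideal is given, and all the complexity has to come from the term order. We deduce the theorem from a universality statement, Theorem \ref{thm:universal}. It says that the initial ideals of any ideal whose generators are computed in $N$ arithmetic steps can be read off from those of $D_r(c,n)$, with $c$ fixed and $n=O(N)$.

The proof has two parts. The first is the arithmetic of von Staudt, as in Mn\"ev's universality theorem \cite{Mn}. It realizes a prescribed ring by setting entries of a matrix of bounded rank equal to $0$ or $1$. That coordinate sections of determinantal varieties can be badly behaved, for instance non-reduced, is known from the work of Conca and Welker \cite{CW}. The von Staudt construction needs new rows for every equation, so we can use it only for one fixed ring. The second part is the main new step. Over a suitable fixed ring, the columns provide all equations of a certain shape at once, and the term order selects an arbitrary subset of them.

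The constant $c_0$ is large. By a different method, we settle the qualitative question for all $r$ and $c$.

\begin{theorem}\label{thm:class}
Let $1\leq r\leq c$. The chain $(D_r(c,n))_{n}$ has a finite universal Gr\"obner basis up to symmetry if and only if $r\leq2$ or $r=c$. In all other cases, $\delta(D_r(c,n))\geq n-r-2$ for all $n\geq r+3$.
\end{theorem}

Thus the known cases, those of $2$-minors \cite{St2} and of maximal minors \cite{BZ}, are the only nontrivial ones in which the degrees can be bounded in terms of the number of rows. Finiteness already fails for the $3$-minors of a $4\times n$ matrix.

Section \ref{sec:prep} provides the constructions that enter the proof of Theorem \ref{thm:main}. That proof is given in Section \ref{sec:main}, together with the matching upper bounds and a consequence for $4$-minors of square matrices. In Section \ref{sec:class} we show that binomial chains have finite universal Gr\"obner bases up to symmetry, and we prove Theorem \ref{thm:class}.

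\section{Preparatory constructions}\label{sec:prep}

All polynomial rings in this section have finitely many variables. We begin with a way of comparing the initial ideals of two ideals.

Let $\mathbf z\subseteq\mathbf x$ be sets of variables, and let $I\subseteq\KK[\mathbf z]$ and $J\subseteq\KK[\mathbf x]$ be ideals. We call $I$ a \emph{slice} of $J$ if there is a monomial $\mu$ in $\mathbf x\setminus\mathbf z$ with the following property: for every term order $\prec$ on $\KK[\mathbf z]$ there is a term order $\prec'$ on $\KK[\mathbf x]$ such that
\begin{equation}\label{eq:slice}
\iin_\prec(I)=(\iin_{\prec'}(J):\mu)\cap\KK[\mathbf z].
\end{equation}
We allow a renaming of the variables. A slice of a slice of $J$ is a slice of $J$, as one sees by multiplying the two monomials $\mu$.

\begin{lemma}\label{lem:monotone}
If $I$ is a slice of $J$, then $\nu(I)\leq\nu(J)$ and $\delta(I)\leq\delta(J)$.
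\end{lemma}
\begin{proof}
The right side of \eqref{eq:slice} is determined by $\iin_{\prec'}(J)$. It is generated by the $\mathbf z$-parts of those minimal generators of $\iin_{\prec'}(J)$ whose remaining part divides $\mu$.
\end{proof}

\begin{lemma}\label{lem:operations}
Let $\mathbf x=\mathbf y\sqcup\mathbf z$ and let $J\subseteq\KK[\mathbf x]$ be an ideal. The following ideals of $\KK[\mathbf z]$ are slices of $J$:
\begin{compactenum}[(1)]
\item the elimination ideal $J\cap\KK[\mathbf z]$;
\item the ideal $J|_{\mathbf y=0}$, if $J$ is homogeneous in the standard grading;
\item the ideal $J|_{\mathbf y=1}$, if $J$ is homogeneous for a $\ZZ^d$-grading of the variables in which the degrees of the variables in $\mathbf y$ are linearly independent.
\end{compactenum}
\end{lemma}
\begin{proof}
For (1), take $\mu=1$ and an elimination order extending $\prec$.

For (2), let $\prec'$ first compare total degrees. Among monomials of equal degree, let the one of smaller $\mathbf y$-degree be larger. Then compare $\mathbf z$-parts by $\prec$, and finally $\mathbf y$-parts by any term order. For homogeneous $f\neq0$, the monomial $\iin_{\prec'}(f)$ lies in $\KK[\mathbf z]$ exactly if $f|_{\mathbf y=0}\neq0$, and in that case it equals $\iin_\prec(f|_{\mathbf y=0})$. This gives \eqref{eq:slice} with $\mu=1$.

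For (3), let $\prec'$ first compare $\mathbf z$-parts by $\prec$. Distinct monomials of a $\ZZ^d$-homogeneous polynomial $f$ have distinct $\mathbf z$-parts, so
\[
\iin_{\prec'}(f)|_{\mathbf y=1}=\iin_\prec(f|_{\mathbf y=1}).
\]
Let $L\subseteq\ZZ^d$ be generated by the degrees of the variables in $\mathbf y$. The ideal $J|_{\mathbf y=1}$ is graded by $\ZZ^d/L$. Each of its homogeneous elements is a sum of images of homogeneous elements of $J$ whose degrees agree modulo $L$. Multiplying these by monomials in $\mathbf y$, we can make their degrees equal. So the element is the image of a single homogeneous $f\in J$. It follows that $\iin_\prec(J|_{\mathbf y=1})=\iin_{\prec'}(J)|_{\mathbf y=1}$. This is \eqref{eq:slice} with $\mu=\prod_{y\in\mathbf y}y^{\delta(J)}$.
\end{proof}

The ideal $D_r(c,n)$ is homogeneous for the grading $\deg x_{i,j}=(e_i,e_j)\in\ZZ^c\times\ZZ^n$. View the entries of the matrix as the edges of the complete bipartite graph on its rows and columns. The degrees of the edges of a forest are linearly independent. Hence we obtain a slice of $D_r(c,n)$ by setting arbitrary entries to $0$, then setting a forest of entries to $1$, and then eliminating arbitrary variables.

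\begin{lemma}\label{lem:enlarge}
The ideal $D_r(c,n)$ is a slice of each of $D_r(c+1,n)$, $D_r(c,n+1)$ and $D_{r+1}(c+1,n+1)$.
\end{lemma}
\begin{proof}
Set all new entries to $0$, except that in the third case $x_{c+1,n+1}$ is set to $1$.
\end{proof}

Next we describe substitutions of this kind geometrically. Fix $\rho\geq3$. A \emph{configuration of rank $\rho$} consists of the following data:
\begin{compactitem}[-]
\item finitely many columns of length $\rho$, called \emph{points}, one of which is $\mathbf 1=(1,\dots,1)^T$;
\item finitely many rows of length $\rho$, called \emph{covectors};
\item a set of pairs $(\lambda,p)$ of a covector and a point, called \emph{incidences}.
\end{compactitem}
In every point or covector other than $\mathbf 1$, exactly one entry is $1$, and each other entry is $0$ or a variable. No variable is used twice. The \emph{ring} of the configuration is the polynomial ring in these variables modulo the products $\lambda p$ for all incidences $(\lambda,p)$. The \emph{coordinates} of the configuration are the following elements of its ring: the variables, and the products $\lambda p$ for the pairs that are not incidences.

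By the \emph{ideal of relations} among elements $f_1,\dots,f_m$ of a $\KK$-algebra we mean the kernel of the map from $\KK[y_1,\dots,y_m]$ that sends $y_i$ to $f_i$.

\begin{lemma}\label{lem:config}
Consider a configuration of rank $\rho$ with $a$ covectors and $b$ points. The ideal of relations among any subfamily of its coordinates is a slice of $D_{\rho+1}(\rho+a,\rho+b)$.
\end{lemma}
\begin{proof}
Let $P$ and $\Lambda$ be the matrices formed by the points and the covectors. By substituting zeros and ones, we turn the generic matrix into
\[
\begin{pmatrix}E&P\\ \Lambda&W\end{pmatrix}.
\]
Here $E$ is the $\rho\times\rho$ identity matrix, and $W$ has zeros at the incidences and variables elsewhere.

The entries set to $1$ form a tree. Indeed, the column $\mathbf 1$ is joined to the first $\rho$ rows, every other column is attached to exactly one of these rows, and every further row is attached to exactly one of the first $\rho$ columns.

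By row and column operations, the $(\rho+1)$-minors of the displayed matrix generate the same ideal as the entries of $W-\Lambda P$. This is the ideal of relations among all coordinates. Lemma \ref{lem:operations} now gives the claim.
\end{proof}

We say that an ideal $I\subseteq\KK[t_1,\dots,t_m]$ has \emph{size at most $N$} if it has generators that can be computed from $t_1,\dots,t_m$ and $-1$ by additions and multiplications, where the total number of variables, operations and generators is at most $N$. Intermediate results may be reused. Every ideal generated by polynomials with integer coefficients has finite size.

Number the positions in a point or covector by $0,\dots,\rho-1$. For $a\neq b$ put
\[
p_{ab}(x):=xe_a+e_b,\qquad\lambda_{ab}(x):=e_a^T-xe_b^T.
\]
The next lemma is a version of von Staudt's construction. We prove it because we need the resulting ring exactly, without any localization.

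\begin{lemma}\label{lem:staudt}
Let $\rho\geq3$ and let $I\subseteq\KK[t_1,\dots,t_m]$ have size at most $N$. There is a configuration of rank $\rho$ with $O(N)$ points and covectors whose ring is $\KK[t_1,\dots,t_m]/I$ and which has the $t_i$ among its coordinates. For every integer polynomial $x$ in the $t_i$ and all $a\neq b$, it can be enlarged, without changing its ring, so as to contain a new point equal to $p_{ab}(x)$.
\end{lemma}
\begin{proof}
Start with $\mathbf 1$ and the points $p_{01}(t_i)$. In each of the steps below we add a point or covector together with some incidences. These incidences express the new variables, one after the other, as polynomials in the old ones, so the ring does not change. Let $a,b,d$ be distinct positions.

\emph{Passing between points and covectors.} Suppose that a point has the entries $x$ and $1$ in positions $a$ and $b$. A new covector $e_a^T+ye_b^T$ incident with it equals $\lambda_{ab}(x)$. In particular, $\mathbf 1$ yields every $\lambda_{ab}(1)$. Conversely, a new point $ye_a+e_b$ incident with $\lambda_{ab}(x)$ equals $p_{ab}(x)$.

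\emph{Products.} A new point $ye_a+y'e_b+e_d$ incident with $\lambda_{bd}(x')$ and $\lambda_{ab}(x)$ has $y'=x'$ and $y=xx'$. It yields $\lambda_{ad}(xx')$. Taking $x=1$ or $x'=1$, we can replace either of the two indices by a third one. So a value that is available for one ordered pair of positions can be moved to any other pair in boundedly many steps.

\emph{Sums.} A new covector $e_a^T+ye_b^T+y'e_d^T$ incident with $p_{ab}(x)$ and $p_{ad}(x')$ equals $e_a^T-xe_b^T-x'e_d^T$. A new point $y''e_a+y'''e_b+e_d$ incident with $\lambda_{bd}(1)$ and with this covector has $y'''=1$ and $y''=x+x'$. It yields $\lambda_{ad}(x+x')$.

To impose an equation $f=0$, we construct $\lambda_{01}(f)$ and declare it incident with the point $e_1$. The constant $-1$ is obtained by adding a point $p_{01}(w)$ with a new variable $w$ and imposing $w+1=0$. Following the given computation of the generators of $I$, and imposing that they vanish, we obtain the first claim. The second follows from the same steps.
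\end{proof}

The number of covectors in Lemma \ref{lem:staudt} grows with $N$. The following proposition is what allows us to keep it fixed.

\begin{proposition}\label{prop:key}
There are a finitely generated $\KK$-algebra $A$, finitely many elements $h_i\in A$, and finitely many polynomials $\ell_i\in A+Az+A\theta$ with the following property. Every ideal of size at most $N$ is, for some $n=O(N)$, a slice of the ideal $\Gamma_n$ of relations among the elements
\[
h_i,\qquad z_j,\qquad\ell_i(z_j,\theta_j)\qquad(j\in[n])
\]
of $A[z_1,\theta_1,\dots,z_n,\theta_n]$. The algebra $A$, the $h_i$ and the $\ell_i$ are given by integer polynomials that do not depend on $\KK$.
\end{proposition}
\begin{proof}
\emph{Step 1: a normal form.} We claim that it suffices to treat ideals $I$ of the following kind. There are disjoint index sets $V_1,\dots,V_4$. Each $V_s$ contains two \emph{special} indices $j$, one with $z_j:=0$ and one with $z_j:=1$. For all other indices, $z_j$ is a variable, and $\mathbf z$ is the set of these variables. The ideal $I\subseteq\KK[\mathbf z]$ is generated by the polynomials
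\begin{equation}\label{eq:shape}
z_{j_1}z_{j_2}+z_{j_3}-z_{j_4},\qquad(j_1,\dots,j_4)\in V_5,
\end{equation}
for some subset $V_5\subseteq V_1\times\dots\times V_4$. All five sets have $O(N)$ elements.

Indeed, given an ideal of size at most $N$, introduce a variable $w$ for $-1$ and a variable for the result of each operation. For every variable $y$, old or new, take copies $y^{(s)}$ indexed in $V_s$, where $y^{(4)}=y$. The copies are identified by
\[
y^{(1)}\cdot1+0-y,\qquad1\cdot y^{(2)}+0-y,\qquad0\cdot0+y^{(3)}-y.
\]
The equations $w+1=0$, $y=y'y''$ and $y=y'+y''$, and the equation $y=0$ for each generator, can also be written in the form \eqref{eq:shape}. The given ideal is an elimination ideal of the resulting one, and hence a slice of it.

\emph{Step 2: the fixed algebra.} Take variables $a_{\tau,s}$ for $\tau,s\in[5]$, and put $\pi_\tau:=\prod_{s=1}^5a_{\tau,s}$. Let $A_0$ be the quotient of $\KK[a_{\tau,s}]$ by the relations
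\[
a_{\tau,s}a_{\tau',s'}=0\quad(\tau\neq\tau'),\qquad\pi_1=\pi_2=-\pi_3,\qquad\pi_4=\pi_5.
\]
This algebra is $\ZZ^5$-graded by $\deg a_{\tau,s}=e_s$. Its component of degree $(1,\dots,1)$ has the basis $\pi_1,\pi_4$. For $s\in[5]$ define
\[
\ell_s:=\sum_{\tau=1}^3a_{\tau,s}z^{\epsilon(\tau,s)}+a_{4,s}\theta,\qquad\ell_{5+s}:=a_{5,s}\theta,
\]
where $\epsilon(\tau,s)=1$ for $(\tau,s)\in\{(1,1),(1,2),(2,3),(3,4)\}$ and $\epsilon(\tau,s)=0$ otherwise. Note that $\ell_5$ and $\ell_{10}$ do not involve $z$.

For each $j\in V_1\sqcup\dots\sqcup V_5$ take variables $\theta_j,u_j,v_j$, and take one more variable $H$. Let $J$ be the kernel of the $\KK[\mathbf z]$-algebra homomorphism
\begin{gather*}
\varphi\colon\KK[\mathbf z,H,u_j,v_j]\longrightarrow A_0[\mathbf z,\theta_j],\\
H\mapsto\pi_1,\qquad u_j\mapsto\ell_s(z_j,\theta_j),\qquad v_j\mapsto\ell_{5+s}(z_j,\theta_j)\qquad(j\in V_s).
\end{gather*}
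Let $A$ be obtained from $A_0$ by adjoining the eight variables $\theta_j$ with $j$ special. Let the $h_i$ be $\pi_1$ and the sixteen elements $\varphi(u_j),\varphi(v_j)$ with $j$ special. These data do not depend on $I$. If $n$ is the number of non-special indices, then $J$ is an elimination ideal of $\Gamma_n$. It remains to show that $I$ is a slice of $J$.

\emph{Step 3: one graded component of $J$.} The map $\varphi$ is $\ZZ^5$-graded if we give $z_j$ and $\theta_j$ degree $0$, give $H$ degree $(1,\dots,1)$, and give $u_j$ and $v_j$ degree $e_s$ for $j\in V_s$. For $\iota=(j_1,\dots,j_5)\in V_1\times\dots\times V_5$ put
\[
u_\iota:=\prod_su_{j_s},\qquad v_\iota:=\prod_sv_{j_s},\qquad\theta_\iota:=\prod_s\theta_{j_s},\qquad g_\iota:=z_{j_1}z_{j_2}+z_{j_3}-z_{j_4}.
\]
When $\varphi(u_\iota)$ is expanded, only the terms that use the same $\tau$ in all five factors survive. Therefore
\[
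\varphi(u_\iota)=g_\iota\pi_1+\theta_\iota\pi_4,\qquad\varphi(v_\iota)=\theta_\iota\pi_4.
\]
For the same reason, $\varphi$ kills every monomial containing both some $u_j$ and some $v_{j'}$. Call such monomials mixed.

A polynomial of degree $(1,\dots,1)$ has the form
\begin{equation}\label{eq:element}
f=qH+\sum_\iota(q_\iota u_\iota+q'_\iota v_\iota)+(\text{mixed terms}),\qquad q,q_\iota,q'_\iota\in\KK[\mathbf z].
\end{equation}
The monomials $\theta_\iota$ are distinct because the sets $V_s$ are disjoint. So $\pi_1$ and the elements $\theta_\iota\pi_4$ are linearly independent over $\KK[\mathbf z]$. Hence
\begin{equation}\label{eq:member}
f\in J\iff q'_\iota=-q_\iota\text{ for all }\iota\quad\text{and}\quad q=-\sum_\iota q_\iota g_\iota.
\end{equation}

\emph{Step 4: the term order selects the equations.} Assign distinct powers of two $\alpha_j$ to the indices $j\in V_1\sqcup\dots\sqcup V_4$. For $j=(j_1,\dots,j_4)\in V_5$ put $\alpha_j:=-(\alpha_{j_1}+\dots+\alpha_{j_4})$. The integer $\alpha(\iota):=\sum_{s=1}^5\alpha_{j_s}$ vanishes if and only if $j_5=(j_1,\dots,j_4)$. Thus the $g_\iota$ with $\alpha(\iota)=0$ are exactly the generators \eqref{eq:shape} of $I$.

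Order the monomials in $H,u_j,v_j$ first by degree, counting $H$ five times. Next use the weight that gives $u_j$, $v_j$ and $H$ the values $\alpha_j$, $-\alpha_j$ and $\frac12$. Break ties by any term order. Given a term order $\prec$ on $\KK[\mathbf z]$, let $\prec'$ be the product order which applies this order first and then compares $\mathbf z$-parts by $\prec$. If $\alpha(\iota)=0$, both $u_\iota$ and $v_\iota$ are smaller than $H$. If $\alpha(\iota)\neq0$, one of them is larger than $H$.

Let $m\in\KK[\mathbf z]$ be a monomial with $Hm\in\iin_{\prec'}(J)$. Since $J$ is graded, $Hm$ is the leading monomial of some $f\in J$ of the form \eqref{eq:element}. If $\alpha(\iota)\neq0$, one of $q_\iota,q'_\iota$ must vanish, so both vanish by \eqref{eq:member}. Therefore $q\in I$, and $m=\iin_\prec(q)\in\iin_\prec(I)$.

Conversely, let $0\neq q=\sum_{\alpha(\iota)=0}b_\iota g_\iota\in I$. Then $qH-\sum b_\iota(u_\iota-v_\iota)$ lies in $J$ and has the leading monomial $H\,\iin_\prec(q)$. This proves \eqref{eq:slice} with $\mu=H$.
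\end{proof}

Finally, we need small ideals with large $\nu$ and $\delta$. We use the following result of Mayr and Meyer \cite{MM}. For each $k$ there is a presentation $\mathcal P_k$ of a commutative monoid with $O(k)$ letters and $O(k)$ relations between words of bounded length. It has distinct letters $S,F,C,B$ such that the words equivalent to $SC$ which contain $S$ or $F$ are exactly $SC$ and $FCB^e$, where $e=2^{2^k}$.

\begin{lemma}\label{lem:mm}
For every $k$ there is an ideal $I_k$ of size $O(k)$ with $\nu(I_k)\geq2^{2^k}$ and $\delta(I_k)\geq2^{2^k}$.
\end{lemma}
\begin{proof}
Add to $\mathcal P_k$ two letters $X,Y$ and the relation $FBX=FY$. The substitution $Y\mapsto BX$ takes equivalent words to words that are equivalent under $\mathcal P_k$ alone. Hence, for $0\leq j\leq e$, the words equivalent to $SCX^j$ which contain $S$ or $F$ are exactly
\begin{equation}\label{eq:words}
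SCX^j\qquad\text{and}\qquad FCB^{e-i}X^{j-i}Y^i\quad(0\leq i\leq j).
\end{equation}
Write each relation as a difference of two monomials, and homogenize it with a new variable $T$. Let $I_k$ be the ideal generated by these binomials. If two monomials are congruent modulo $I_k$, their $T$-free parts are equivalent words. Conversely, equivalent words become congruent when they are padded with powers of $T$ to the same sufficiently large degree. A monomial lies outside an initial ideal of $I_k$ exactly if it is the smallest in its congruence class.

For $l\in[e]$, give $X$, $S$ and $F$ the weights $2$, $-2e-1$ and $-2e-2+2l$, and give all other variables weight $0$. Let $\prec_l$ compare first degrees and then weights. For $j\leq e$, the word $SCX^j$ has the negative weight $-2e-1+2j$, while words without $S$ and $F$ have non-negative weight. The smallest weight of a word containing $F$ in \eqref{eq:words} is $-2e-2+2l$.

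It follows that $SCX^jT^d\notin\iin_{\prec_l}(I_k)$ for all $j<l$ and all $d$, whereas $SCX^lT^d\in\iin_{\prec_l}(I_k)$ for large $d$. So the $e$ ideals $\iin_{\prec_l}(I_k)$ are distinct, and the last of them has a minimal generator divisible by $X^e$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and consequences}\label{sec:main}

We first prove the universality statement announced in the introduction.

\begin{theorem}\label{thm:universal}
There are absolute constants $c_0$ and $\kappa$ such that, for all $r\geq5$, $c\geq r+c_0$ and $N\geq1$, every ideal of size at most $N$ is a slice of $D_r(c,n)$ for every $n\geq\kappa N+r$.
\end{theorem}
\begin{proof}
Let $A$, $h_i$ and $\ell_i$ be as in Proposition \ref{prop:key}, and write $\ell_i=b_{i,1}+b_{i,2}z+b_{i,3}\theta$. By Lemma \ref{lem:staudt}, there is a configuration of rank $4$ with ring $A$ which contains the points $p_{01}(h_i)$ and $p_{0a}(-b_{i,a})$ for all $i$ and all $a\in[3]$.

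For each $\ell_i$, add a covector $(1,y_1,y_2,y_3)$ incident with the three points $p_{0a}(-b_{i,a})$. This covector equals
\[
\lambda_i=(1,b_{i,1},b_{i,2},b_{i,3}),
\]
and the ring is still $A$. Let $a_0$ and $b_0$ be the numbers of covectors and points used so far. They are absolute constants.

Now add $m$ points $q_j=(0,1,z_j,\theta_j)^T$ without any incidences. The ring becomes $A[z_1,\theta_1,\dots,z_m,\theta_m]$, and the elements $h_i$, $z_j$ and $\lambda_iq_j=\ell_i(z_j,\theta_j)$ are coordinates. By Lemma \ref{lem:config}, $\Gamma_m$ is a slice of $D_5(4+a_0,4+b_0+m)$. By Proposition \ref{prop:key}, every ideal of size at most $N$ is therefore a slice of this determinantal ideal for some $m=O(N)$. Lemma \ref{lem:enlarge} gives the claim with $c_0=a_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\kappa'$ such that the ideal $I_k$ of Lemma \ref{lem:mm} has size at most $\kappa'k$ for all $k\geq1$. For large $n$ put $k:=\lfloor(n-r)/(\kappa\kappa')\rfloor$. Then $I_k$ is a slice of $D_r(c,n)$ by Theorem \ref{thm:universal}. By Lemma \ref{lem:monotone}, both $\nu(D_r(c,n))$ and $\delta(D_r(c,n))$ are at least $2^{2^k}$. The theorem follows with $\varepsilon=1/(2\kappa\kappa')$.
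\end{proof}

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:main} is optimal up to the value of $\varepsilon$. Let $J$ be generated in degree at most $r$ in $v=cn$ variables. By Dub\'e \cite{Du}, for every term order $J$ has a Gr\"obner basis in degrees at most $d:=2(r^2/2+r)^{2^{v-1}}$. So an initial ideal of $J$ is determined by the way the order sorts the monomials of degree at most $d$. This sorting is induced by a weight vector. It therefore corresponds to a region of an arrangement of at most $(d+1)^{2v}$ hyperplanes in $\mathbb R^v$, and there are at most $((d+1)^{2v}+1)^v$ such regions. Hence, for fixed $r$ and $c$ as in Theorem \ref{thm:main}, both $\nu(D_r(c,n))$ and $\delta(D_r(c,n))$ are $2^{2^{\Theta(n)}}$. The same holds for the number of initial ideals up to permutations of the variables, since $(cn)!$ is negligible on this scale.
\end{remark}

If the number of rows may grow as well, then $4$-minors suffice, and Proposition \ref{prop:key} is not needed.

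\begin{corollary}\label{cor:square}
There is $\varepsilon>0$ such that $\nu(D_4(n,n))$ and $\delta(D_4(n,n))$ are at least $2^{2^{\varepsilon n}}$ for all large $n$.
\end{corollary}
\begin{proof}
Apply Lemmas \ref{lem:staudt} and \ref{lem:config} with $\rho=3$ to the ideal $I_k$. Together with Lemma \ref{lem:enlarge}, they show that $I_k$ is a slice of $D_4(n,n)$ as soon as $n$ exceeds a constant multiple of $k$. Now use Lemmas \ref{lem:monotone} and \ref{lem:mm}.
\end{proof}

\section{Classification of determinantal chains with a finite universal Gr\"obner basis}\label{sec:class}

We start on the positive side. For toric ideals of higher Lawrence configurations, the next statement follows from the finiteness of the Graver complexity \cite{SS}; see also \cite{HS}. Our proof is the usual argument with primitive binomials, combined with Higman's lemma. A binomial is a polynomial with at most two terms.

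\begin{proposition}\label{prop:binomial}
Every $\Inc$-invariant chain $J_\circ$ of binomial ideals has a finite universal Gr\"obner basis up to symmetry.
\end{proposition}
\begin{proof}
Consider all triples $(n,f,g)$ in which $f\neq g$ are monomials of $R_n$ with $f-\lambda g\in J_n$ for some $\lambda\in\KK\setminus\{0\}$. Reading the exponents column by column, we view a triple as a word of length $n$ over $\NN_0^{2c}$. By Higman's lemma \cite{Hi}, there is a finite set of triples $(m,f',g')$ with the following property: for every triple $(n,f,g)$, one of them satisfies $p\cdot f'\mid f$ and $p\cdot g'\mid g$ for some $p\in\Inc_{m,n}$. Choose a binomial $f'-\lambda'g'\in J_m$ for each of them. In the same way, choose finitely many monomials, each in some $J_m$, such that every monomial in any $J_n$ is divisible by an $\Inc_{m,n}$-translate of one of them.

For any term order on $R_n$, the reduced Gr\"obner basis of $J_n$ consists of binomials. Those that are monomials are covered by the second choice. Let $f-\lambda g$ be one of the others, with leading monomial $f$, and pick $f',g',p$ as above. Since $g$ is not in the initial ideal, neither is $p\cdot g'$. So the leading monomial of $p\cdot(f'-\lambda'g')\in J_n$ is $p\cdot f'$, which divides $f$.

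Thus the translates of the chosen polynomials form a Gr\"obner basis of $J_n$. Let $N$ be at least as large as all the numbers $m$, and let $\mathcal G$ consist of the $\Inc_{m,N}$-translates of the chosen polynomials. For $n\geq N$, every increasing map $[m]\to[n]$ factors through $[N]$, so \eqref{eq:universal} holds.
\end{proof}

The negative part of Theorem \ref{thm:class} reduces to the case $r=3$, $c=4$. Here we use the relation between initial ideals and valuations that is familiar from tropical geometry \cite{MS}. The columns of a $4\times n$ matrix of rank $2$ span a plane, and each weighted column imposes an inequality on the valuations of the Pl\"ucker coordinates of this plane. We construct a long system of such inequalities which is inconsistent, but only barely.

\begin{proposition}\label{prop:four}
For every $N\geq1$ we have $\delta(D_3(4,N+5))\geq N$.
\end{proposition}
\begin{proof}
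Put $n:=N+5$ and $J:=D_3(4,n)$. Consider six unknowns $P_{ab}=P_{ba}$, indexed by the two-element subsets of $[4]$, and the five inequalities
\begin{align*}
P_{34}&\leq\max(P_{24},\,P_{23}-3N-3),&P_{23}&\leq\max(P_{24},P_{34})+3N+2,\\
P_{12}&\leq\max(P_{24},\,P_{14}-3N-3),&P_{14}&\leq\max(P_{24},P_{12})+3N+2,\\
P_{24}&\leq\max(P_{23},P_{34})-3.
\end{align*}
For each $k\in[N]$ add the inequality
\[
(\mathrm S_k)\qquad
\begin{cases}
P_{23}\leq\max(P_{13}-3k-3,\ P_{12}+3k-1)&\text{if $k$ is odd},\\
P_{14}\leq\max(P_{13}-3k-3,\ P_{34}+3k-1)&\text{if $k$ is even}.
\end{cases}
\]
Each of these $n$ inequalities has the form
\begin{equation}\label{eq:ineq}
P_{ab}\leq\max(P_{ib}+\alpha,\ P_{ia}+\beta)
\end{equation}
with distinct $i,a,b\in[4]$ and $\alpha,\beta\in\ZZ$.

Assign one column $j$ to each inequality. In this column use the weights $w_{i,j}=0$, $w_{a,j}=\alpha$ and $w_{b,j}=\beta$. Give the remaining entry an integer weight $\Omega$ that is sufficiently large compared with $N$. Call $x_{i,j}$ the \emph{marked} variable of the column, and let $\mu$ be the product of all marked variables. Let $\prec$ be a term order that compares first degrees and then $w$-weights. We prove two claims:
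\begin{compactenum}[(1)]
\item Some power of $\mu$ lies in $\iin_\prec(J)$.
\item For each $k\in[N]$, a monomial in the marked variables that avoids the column of $(\mathrm S_k)$ does not lie in $\iin_\prec(J)$.
\end{compactenum}
Together they show that some minimal generator of $\iin_\prec(J)$ involves at least $N$ variables, which proves the proposition.

\emph{Proof of (1).} Suppose that no power of $\mu$ lies in $\iin_\prec(J)$. The ring $R_n/J$ is a domain. Let $\Lambda\subseteq(R_n/J)[s,s^{-1}]$ be the $\KK$-algebra generated by $s$ and all $s^{w_{a,j}}x_{a,j}$, and put $\tilde\mu:=s^{w(\mu)}\mu\in\Lambda$. If $\tilde\mu^d\in s\Lambda$, a comparison of the coefficients of $s^{dw(\mu)}$ shows that $\mu^d$ is congruent modulo $J$ to a combination of monomials of smaller weight. As $J$ is homogeneous, this gives $\mu^d\in\iin_\prec(J)$, which we have excluded.

So some prime ideal $\mathfrak p$ of $\Lambda$ contains $s$ but not $\tilde\mu$. Choose a valuation $\mathrm{val}$ of the fraction field of $\Lambda$ whose valuation ring dominates $\Lambda_{\mathfrak p}$. Embed $\ZZ$ in the value group by $1\mapsto\mathrm{val}(s)>0$. Then
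\[
-\mathrm{val}(x_{a,j})\leq w_{a,j},
\]
with equality for the marked variables.

Let $p_{ab}\in R_n/J$ be the $2$-minors of the first two columns. They are nonzero, and we put $P_{ab}:=-\mathrm{val}(p_{ab}/p_{24})$, so that $P_{24}=0$. The vanishing of the $3$-minors gives
\[
p_{ab}x_{i,j}=\pm p_{ib}x_{a,j}\pm p_{ia}x_{b,j}
\]
for every column $j$. Hence the $P_{ab}$ satisfy all $n$ inequalities.

If $P_{34}>0$, the first two inequalities give $P_{34}\leq P_{23}-3N-3\leq P_{34}-1$, which is impossible. So $P_{34}\leq0$ and $P_{23}\leq3N+2$. In the same way, $P_{12}\leq0$ and $P_{14}\leq3N+2$. The fifth inequality now gives $P_{23}\geq3$. The Pl\"ucker relation $p_{13}p_{24}=p_{12}p_{34}+p_{14}p_{23}$ gives
\begin{equation}\label{eq:pluecker}
P_{13}\leq\max(0,\ P_{14}+P_{23}).
\end{equation}
Let $k$ be odd and suppose that $P_{23}\geq3k$. Then $(\mathrm S_k)$ forces $P_{13}\geq P_{23}+3k+3>0$, so $P_{14}\geq3(k+1)$ by \eqref{eq:pluecker}. Likewise, for even $k$, the inequality $P_{14}\geq3k$ implies $P_{23}\geq3(k+1)$. By induction, one of $P_{23},P_{14}$ is at least $3N+3$. This is a contradiction.

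\emph{Proof of (2).} Fix $k$, and consider the values
\[
P_{24}=0,\qquad P_{23}=P_{14}=3k+1,\qquad P_{12}=P_{34}=-\tfrac12,\qquad P_{13}=P_{23}+P_{14}.
\]
They satisfy the first five inequalities strictly. They also satisfy $(\mathrm S_l)$ strictly for $l\neq k$: for $l<k$ use the first entry of the maximum, and for $l>k$ use the second.

Perturb $P_{23},P_{14},P_{12},P_{34}$ slightly within $\mathbb Q$, keeping $P_{24}=0$ and $P_{13}=P_{23}+P_{14}$, so that in each column $j$ the six numbers $P_{ab}-w_{a,j}-w_{b,j}$ are distinct. Let $B_j\subseteq[4]$ be the pair for which this number is largest. Since $\Omega$ is large, $B_j$ avoids the row of weight $\Omega$. If the inequality \eqref{eq:ineq} of column $j$ is strict, then $B_j\neq\{a,b\}$, and so $B_j$ contains the marked row $i$. It therefore suffices to show that $\iin_\prec(J)$ contains no monomial in the variables
\[
\mathcal B:=\{x_{a,j}\mid j\in[n],\ a\in B_j\}.
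\]

Take indeterminates $\xi_{a,j}$ for $a\in B_j$. We work in the field $\KK(\xi)(\tau^{1/q})$, where $q$ is a common denominator of the $P_{ab}$, and write $\deg$ for the degree in $\tau$. The $2$-minors of
\[
\begin{pmatrix}\tau^{P_{14}}&1&\tau^{P_{34}}&0\\ \tau^{P_{12}}&0&\tau^{P_{23}}&1\end{pmatrix}
\]
have the degrees $P_{ab}$. For each $j$, let $(\bar x_{1,j},\dots,\bar x_{4,j})$ be the vector in the row space of this matrix with $\bar x_{a,j}=\xi_{a,j}\tau^{w_{a,j}}$ for $a\in B_j$. If $B_j=\{a,b\}$ and $d\notin B_j$, then Cramer's rule and the choice of $B_j$ give
\[
\deg\bar x_{d,j}\leq\max(P_{db}+w_{a,j},\ P_{ad}+w_{b,j})-P_{ab}<w_{d,j}.
\]
The matrix $\bar x=(\bar x_{a,j})$ has rank at most $2$, so every element of $J$ vanishes at $\bar x$.

Suppose that a homogeneous $f\in J$ has its leading monomial in $\KK[\mathcal B]$, and let $\omega$ be the weight of this monomial. Let $f_0\neq0$ be the sum of the terms of $f$ that have weight $\omega$ and lie in $\KK[\mathcal B]$. All other terms of $f$ take values of degree less than $\omega$ at $\bar x$, while $f_0(\bar x)=f_0(\xi)\tau^\omega$ has degree $\omega$. Hence $f(\bar x)\neq0$, a contradiction.
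\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
For $r\leq2$ the ideals $D_r(c,n)$ are binomial, and Proposition \ref{prop:binomial} applies. For $r=c$, the maximal minors form a universal Gr\"obner basis by \cite{BZ,SZ}, and they are the $\Inc_{c,n}$-translates of a single determinant.

Now let $3\leq r\leq c-1$ and $n\geq r+3$. By Lemma \ref{lem:enlarge}, $D_3(4,n-r+3)$ is a slice of $D_r(r+1,n)$, and hence of $D_r(c,n)$. Lemma \ref{lem:monotone} and Proposition \ref{prop:four} give $\delta(D_r(c,n))\geq n-r-2$. A finite universal Gr\"obner basis up to symmetry would bound these numbers independently of $n$, so none exists.
\end{proof}

\begin{remark}
Our results leave two questions open. For fixed $c$ and $3\leq r<c$ outside the range of Theorem \ref{thm:main}, we have only a linear lower bound for $\delta(D_r(c,n))$, and we do not know its true growth. Furthermore, all our counterexamples have at least four rows. We do not know whether, for $c=1$, every chain that is invariant under the symmetric groups has a finite universal Gr\"obner basis up to symmetry.
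\end{remark}

\end{document}
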